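\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Simultaneous cores and numerical semigroups]
{Simultaneous cores and numerical semigroups\\
(gluings and complete intersections)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest partition with no hook of length $s_0,\ldots,s_n$,
for any number of moduli, when these generate a complete intersection
semigroup $S$. It is unique, and its size is
$(\sum d_i^2-\sum s_j^2+1)/24$, where the $d_i$ are the degrees of the
relations. More precisely, for each nonzero $d\in S$, it maximizes the number
of boxes on any $d$ consecutive diagonals. We also prove an exact formula for
the largest size under an arbitrary gluing of semigroups, and we describe all
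the extremal partitions. For general moduli we obtain an upper bound, together
with its case of equality.
\end{abstract}

\maketitle

\section{Introduction}

A partition is an {\em $s$-core} if none of its hooks has length $s$. If
$s_0,\ldots,s_n$ have no common divisor, then only finitely many partitions
are $s_j$-cores for every $j$. They depend only on the numerical semigroup
$S=\langle s_0,\ldots,s_n\rangle$, and we call them {\em $S$-cores}. Let
$\kappa(S)$ be their largest size. Olsson and Stanton \cite{OS} proved that
\[
\kappa(\langle a,b\rangle)=(a^2-1)(b^2-1)/24,
\]
and that a single partition has this size. For more moduli, the corresponding
problem has been solved in the literature only for special families (cf.
\ref{hist}).

\subsection{Problem.}\label{prob} {\em Determine $\kappa(S)$ and the
$S$-cores of size $\kappa(S)$.}

\vspace{2mm}

Every $S$ has a distinguished core $\la(S)$. Its $i$-th part is the number of
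gaps of $S$ which exceed the $i$-th element of $S$. In general $\la(S)$ is not
the largest core, even if $S$ is symmetric (see \ref{sharp}). Our main result
solves \ref{prob} for all complete intersections, in a stronger form. By a
{\em band of width $d$} we mean the union of $d$ consecutive diagonals
$\{(i,j): i-j=\mbox{constant}\}$.

\subsection{Theorem.}\label{main} {\em Let $S=\langle s_0,\ldots,s_n\rangle$
be a complete intersection, with relations of degrees $d_1,\ldots,d_n$.

(a) Let $d\in S\setminus\{0\}$. In any band of width $d$, any $S$-core has at
most as many boxes as $\la(S)$.

(b) $\la(S)$ is the only $S$-core of largest size. It is self-conjugate, and}
\[
\kappa(S)=\frac{1}{24}\Big(\sum_{i=1}^n d_i^2-\sum_{j=0}^n s_j^2+1\Big).
\]

For two moduli the largest core contains all the others \cite{Va,Fa1}, which
means that (a) holds even for $d=1$. This already fails for the complete
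intersection $\langle 4,5,6\rangle$. Part (a) replaces the containment
theorem for any number of moduli.

Complete intersections are obtained from $\N$ by repeated gluing. The next
result applies to the gluing of arbitrary semigroups. It reduces \ref{prob} to
those semigroups which are not gluings of simpler ones.

\subsection{Theorem.}\label{glue} {\em Let $S_1,S_2$ be numerical semigroups,
and let $a\in S_2$ and $b\in S_1$ be coprime positive integers. Then
\[
\kappa(aS_1+bS_2)=a^2\kappa(S_1)+b^2\kappa(S_2)+\frac{(a^2-1)(b^2-1)}{24}.
\]
The largest $(aS_1+bS_2)$-cores correspond bijectively, by the construction
\ref{splice}, to the pairs formed by a largest $S_1$-core and a largest
$S_2$-core.}

\vspace{2mm}

We do not solve \ref{prob} for every semigroup. For general moduli we prove
that the expression in \ref{main}(b) is an upper bound whenever the integers
$d_i$ satisfy a divisibility condition, and we decide when it is attained
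(see \ref{bound}).

\subsection{Earlier work.}\label{hist} \
Anderson \cite{An} counted the $\langle a,b\rangle$-cores by identifying them
with order ideals in the poset of gaps. After the theorem of Olsson and
Stanton, Vandehey \cite{Va} proved the containment theorem, and Fayers
\cite{Fa1} gave a second proof. Johnson \cite{Jo} computed the average size,
treating the size as a quadratic function on the lattice points of a simplex.

For three moduli, Amdeberhan \cite{Am} conjectured the value of
$\kappa(\langle s,s+1,s+2\rangle)$. This was proved by Yang, Zhong and Zhou
\cite{YZZ}, and Xiong \cite{Xi} treated any run of consecutive moduli.
Aggarwal \cite{Ag} studied Fayers' question of which triples have a core
containing all the others. He answered it for pairwise coprime triples, and
gave an extension of the Olsson--Stanton theorem. For three moduli
\ref{main}(b) may overlap with that work, and we claim no priority in that
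case. We know of no earlier version of \ref{main}(a), or of \ref{main}(b) and
\ref{glue} in the above generality.

\subsection{An outline of the proofs.}\label{outline} \
We encode a partition by a Laurent polynomial whose nonzero coefficients are
alternately $+1$ and $-1$. Its second derivative at $1$ is twice the size.
Under gluing, these polynomials multiply like the Alexander polynomials of
spliced knots (cf. \cite{EN,AMO}).

In section 3 we express the size as a sum of squares over roots of unity. This
extends an identity which N\'emethi and Nicolaescu \cite{NN} proved for
polynomials with alternating coefficients. Comparing three such sums, we obtain
\ref{glue} in section 4.

Section 5 contains the proof of \ref{main}. There we replace the square by an
arbitrary convex function, and use the two-step averaging argument familiar
from the Efron--Stein inequality and from martingale comparisons. The induction
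closes because we treat all the widths $d\in S$ at once. Section 6 deals with
general moduli.

\subsection{Conventions.} \
We write $\N=\{0,1,2,\ldots\}$. The group of $n$-th roots of unity is $U_n$,
and $U_n^*:=U_n\setminus\{1\}$. The diagram of a partition $\la$ is
$\{(i,j): i\geq 1,\ 1\leq j\leq \la_i\}$, and $|\la|$ is its number of boxes.

\section{Preliminaries}

\subsection{Maya sets.}\label{maya} \
A {\em Maya set} is a subset $M=\{m_1<m_2<\cdots\}$ of $\Z$ which is bounded
below and contains all large integers. Its {\em charge} $c(M)$ is defined by
$m_i=c(M)+i-1$ for $i\gg0$, and its partition $\la(M)$ by
\[
\la(M)_i:=c(M)+i-1-m_i .
\]
Every partition arises in this way from a set $M$, unique up to translation.
The boxes of $\la(M)$ correspond to the pairs $m<m'$ with $m\in M$ and
$m'\notin M$, and the hook length of such a box is $m'-m$ (see
\cite[2.7]{JK}). Therefore
\[
\la(M)\ \mbox{is an $s$-core}\iff M+s\subset M .
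\]
In particular, $\la(M)$ is an $S$-core if and only if $M+S\subset M$. The
semigroup $S$ is itself such a Maya set, and its partition is $\la(S)$. If we
normalize $\min M=0$, then $S\subset M\subset\N$. Hence there are finitely many
$S$-cores.

\subsection{The polynomial of a partition.}\label{poly} \
Set
\[
H_M(t):=\sum_{m\in M}t^m,\qquad C_\la(t):=\sum_{(i,j)\in\la}t^{i-j},\qquad
\Delta_\la(t):=1+(t-2+t^{-1})\,C_\la(t).
\]
The coefficients of $C_\la$ count the boxes on the diagonals. Let $\la=\la(M)$.
Summing $t^{i-1-\la_i}-t^{i-1}=(1-t)\sum_{j=1}^{\la_i}t^{i-1-j}$ over $i$, we
get
\begin{equation}\label{e1}
(1-t)H_M(t)=t^{c(M)}\Delta_\la(t).
\end{equation}
Thus $H_M$ is a rational function, regular on $\C\setminus\{0,1\}$, and
$\Delta_\la$ determines $\la$. Conjugation of partitions corresponds to
$t\mapsto t^{-1}$. By definition,
\begin{equation}\label{e2}
\Delta_\la(e^\theta)=1+|\la|\,\theta^2+O(\theta^3).
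\end{equation}
Consequently, if $(1-t)H_M(t)=t^kf(t)$ with $f'(1)=0$, then $f=\Delta_\la$. We
abbreviate $\Delta_{\la(S)}$ and $C_{\la(S)}$ to $\Delta_S$ and $C_S$.

We also set
\[
u_n(t):=\frac1n\,t^{-(n-1)/2}\,(1+t+\cdots+t^{n-1}).
\]
Then $u_n(t^{-1})=u_n(t)$, and
\begin{equation}\label{e3}
u_{nl}(t)=u_n(t)\,u_l(t^n),\qquad
u_n(e^\theta)=1+\frac{n^2-1}{24}\,\theta^2+O(\theta^3).
\end{equation}

\subsection{Quotients.}\label{quot} \
Fix a Maya set $M$ with partition $\la$, and an integer $n\geq1$. For
$r\in\Z$ define
\[
M_{n,r}:=\{k\in\Z: r+nk\in M\},\qquad \la_{n,r}:=\la(M_{n,r}),
\]
\[
\alpha_n(r):=r+n\,c(M_{n,r}),\qquad
\beta_n(r):=\alpha_n(r)-c(M)-\frac{n-1}{2}.
\]
We write $\beta_n^M$ if the set has to be specified. Since
$M_{n,r+n}=M_{n,r}-1$, the data $\la_{n,r}$, $\alpha_n(r)$ and $\beta_n(r)$
depend only on $r$ modulo $n$. The partitions $\la_{n,r}$ form the classical
$n$-quotient of $\la$, and
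\[
w_n:=\sum_{r \bmod n}|\la_{n,r}|
\]
is its $n$-weight. The following two facts are immediate from the definitions.

\vspace{1mm}

\noindent (a) \ $w_n=0$ if and only if $\la$ is an $n$-core. In this case
$\alpha_n(r)$ is the least element of $M$ congruent to $r$ modulo $n$.

\noindent (b) \ If $\la$ is an $ns$-core, then each $\la_{n,r}$ is an $s$-core.

\vspace{1mm}

Split $H_M$ into residue classes and apply (\ref{e1}) to each of them. This
gives
\begin{equation}\label{e4}
(1-t^n)H_M(t)=\sum_{r\bmod n}t^{\alpha_n(r)}\Delta_{\la_{n,r}}(t^n),
\end{equation}
or, equivalently,
\begin{equation}\label{e5}
u_n(t)\Delta_\la(t)=\frac1n\sum_{r\bmod n}t^{\beta_n(r)}\Delta_{\la_{n,r}}(t^n).
\end{equation}
The derivative of (\ref{e5}) at $t=1$ shows that
$\sum_{r\bmod n}\beta_n(r)=0$. Moreover,
\begin{equation}\label{e6}
u_n(t)\Delta_\la(t)=\frac1n\sum_{r\bmod n}t^{\beta_n(r)}\qquad
\mbox{if $\la$ is an $n$-core.}
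\end{equation}
Finally, $(M_{n,r})_{l,j}=M_{nl,r+nj}$. Substituting this in the definitions,
we obtain
\begin{equation}\label{e7}
\beta_{nl}(r+nj)=\beta_n(r)+n\,\beta_l^{M_{n,r}}(j).
\end{equation}
In particular, $\beta_n(r)$ is the average of $\beta_{nl}$ over the $l$ classes
modulo $nl$ which lie above $r$.

\subsection{Gluings and complete intersections.}\label{ci} \
A numerical semigroup is a submonoid of $\N$ with finite complement. If
$S_1,S_2$ are numerical semigroups and $a,b$ are coprime positive integers,
then $aS_1+bS_2$ is again one. We call it a {\em gluing} if $a\in S_2$ and
$b\in S_1$.

The semigroup $S=\langle s_0,\ldots,s_n\rangle$ is a {\em complete
intersection} if the kernel of the map $\C[x_0,\ldots,x_n]\to\C[t]$,
$x_j\mapsto t^{s_j}$, is generated by $n$ weighted homogeneous polynomials.
These form a regular sequence. Hence, if $d_1,\ldots,d_n$ are their degrees,
\begin{equation}\label{e8}
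H_S(t)=\frac{\prod_{i=1}^n(1-t^{d_i})}{\prod_{j=0}^n(1-t^{s_j})}.
\end{equation}
We will use Delorme's theorem \cite{De} (see also \cite{RG}): {\em a numerical
semigroup $S\neq\N$ is a complete intersection if and only if it is a gluing of
two complete intersections, each with fewer minimal generators than $S$.}

Let $S$ be any numerical semigroup for which an identity of the form
(\ref{e8}) holds. Since $(1-t)H_S(t)$ takes the value $1$ at $t=1$, it follows
from \ref{poly} that $\Delta_S=\prod_iu_{d_i}/\prod_ju_{s_j}$. Hence $\la(S)$
is self-conjugate, and by (\ref{e2}) and (\ref{e3})
\begin{equation}\label{e9}
|\la(S)|=\frac1{24}\Big(\sum_id_i^2-\sum_js_j^2+1\Big).
\end{equation}

\section{Sums over roots of unity}

\subsection{Lemma.}\label{sum} {\em For any Maya set $M$ with partition $\la$,
and for any $n\geq1$, one has:}
\begin{align*}
\mbox{(a)}\qquad&\beta_n(r)=-\sum_{\xi\in U_n^*}H_M(\xi)\,\xi^{-r};\\
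\mbox{(b)}\qquad&\frac12\sum_{\xi\in U_n^*}|H_M(\xi)|^2=
\frac{n^2-1}{24}+|\la|-n\,w_n .
\end{align*}

\begin{proof}
Apply $t\frac{d}{dt}$ to (\ref{e4}) and evaluate at $\xi\in U_n^*$. Each
$\Delta_{\la_{n,r}}$ has value $1$ and derivative $0$ at $1$, and
$\alpha_n(r)\equiv r$ modulo $n$. Hence
\[
-nH_M(\xi)=\sum_{r\bmod n}\alpha_n(r)\xi^r=\sum_{r\bmod n}\beta_n(r)\xi^r .
\]
Since $\beta_n$ has sum zero, Fourier inversion gives (a), and Parseval's
identity gives
\[
\sum_{\xi\in U_n^*}|H_M(\xi)|^2=\frac1n\sum_{r\bmod n}\beta_n(r)^2 .
\]
Next, put $t=e^\theta$ in (\ref{e5}) and compare the coefficients of
$\theta^2$. By (\ref{e2}) and (\ref{e3}),
\[
\frac{n^2-1}{24}+|\la|=\frac1{2n}\sum_{r\bmod n}\beta_n(r)^2+n\,w_n .
\]
The last two identities prove (b).
\end{proof}

\subsection{Remark.}\label{credit} \
Suppose that $\la$ is self-conjugate and that $n$ exceeds all its hook lengths.
Then \ref{sum}(b) is the formula \cite[5.4(3)]{NN}, which is deduced there from
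the Algebraic Lemma 5.3. The last displayed identity of our proof is classical.
It combines the quadratic formula of Garvan, Kim and Stanton \cite{GKS} for the
size of an $n$-core with Littlewood's decomposition into core and quotient. The
advantage of the form (b) is that its summands do not depend on $n$, so the
formulae for different moduli can be compared term by term.

\section{The gluing formula}

In this section $a$ and $b$ are coprime positive integers, and
\[
\Delta_{a,b}(t):=\frac{u_{ab}(t)}{u_a(t)u_b(t)}=\frac{u_a(t^b)}{u_a(t)}.
\]

\subsection{The splice of two partitions.}\label{splice} \
Let $\rho=\la(M_1)$ be a $b$-core, and let $\sigma=\la(M_2)$ be an $a$-core.
Write $M_1=A_1+b\N$ and $M_2=A_2+a\N$, where $A_1$ and $A_2$ are complete
residue systems modulo $b$ and modulo $a$ respectively. The $ab$ sums
$ax_1+bx_2$, with $x_i\in A_i$, form a complete residue system modulo $ab$.
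Therefore
\[
M:=aM_1+bM_2=aA_1+bA_2+ab\,\N
\]
is a Maya set, and $H_M(t)=(1-t^{ab})H_{M_1}(t^a)H_{M_2}(t^b)$. We call
$\rho*\sigma:=\la(M)$ the {\em splice} of $\rho$ and $\sigma$. By \ref{poly},
\begin{equation}\label{e10}
\Delta_{\rho*\sigma}(t)=\Delta_{a,b}(t)\,\Delta_\rho(t^a)\,\Delta_\sigma(t^b),
\end{equation}
and then (\ref{e2}) and (\ref{e3}) give
\begin{equation}\label{e11}
|\rho*\sigma|=a^2|\rho|+b^2|\sigma|+\frac{(a^2-1)(b^2-1)}{24}.
\end{equation}
Each residue class modulo $a$ meets $M$ in a translate of $aM_1$. So all the
components of the $a$-quotient of $\rho*\sigma$ equal $\rho$. Similarly, all
the components of its $b$-quotient equal $\sigma$. In particular, $\rho*\sigma$
determines the pair $(\rho,\sigma)$.

If, in addition, $\rho$ is an $S_1$-core and $\sigma$ is an $S_2$-core, then
$\rho*\sigma$ is an $(aS_1+bS_2)$-core. For a gluing $S=aS_1+bS_2$ one has
$\la(S)=\la(S_1)*\la(S_2)$.

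\subsection{Proposition.}\label{defect} {\em For $\la=\la(M)$ set
\[
E(\la):=ab\,w_{ab}+\frac12\sum_{\xi\in U_{ab}\setminus(U_a\cup U_b)}
|H_M(\xi)|^2\ \geq 0 .
\]

(a) One has
\[
|\la|=a\,w_a+b\,w_b+\frac{(a^2-1)(b^2-1)}{24}-E(\la).
\]

(b) If $E(\la)=0$, then $\la$ is the splice of a $b$-core and an $a$-core.}

\begin{proof}
The sets $U_a^*$ and $U_b^*$ are disjoint subsets of $U_{ab}^*$. Add the
identities \ref{sum}(b) for $n=a$ and $n=b$, and subtract the one for $n=ab$.
This gives (a).

Assume that $E(\la)=0$. Then $M+ab\subset M$, and
$\beta_{ab}=\beta_a+\beta_b$ by \ref{sum}(a). Write $\alpha=\alpha_{ab}$. After
translating $M$ by a multiple of $ab$, we may assume that $\alpha(0)=0$. The
function $\alpha$ is the sum of an $a$-periodic and a $b$-periodic function.
Hence
\[
\alpha(r+r')=\alpha(r)+\alpha(r')\qquad\mbox{for $r\in a\Z$ and $r'\in b\Z$.}
\]
Put $M_1:=M_{a,0}$ and $M_2:=M_{b,0}$. By \ref{quot}(b) these define a
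$b$-core and an $a$-core. By \ref{quot}(a), $aM_1=\alpha(a\Z)+ab\,\N$ and
$bM_2=\alpha(b\Z)+ab\,\N$. Since $a\Z+b\Z=\Z$, we conclude that
$aM_1+bM_2=\alpha(\Z)+ab\,\N=M$.
\end{proof}

The next statement does not require the gluing conditions. It contains
\ref{glue}, because for a gluing every $S_1$-core is a $b$-core and every
$S_2$-core is an $a$-core.

\subsection{Theorem.}\label{ineq} {\em Let $S_1,S_2$ be arbitrary numerical
semigroups, and set $S=aS_1+bS_2$. Then any $S$-core $\la$ satisfies
\[
|\la|\leq a^2\kappa(S_1)+b^2\kappa(S_2)+\frac{(a^2-1)(b^2-1)}{24}.
\]
Equality holds if and only if $\la=\rho*\sigma$, where $\rho$ is an $S_1$-core
of size $\kappa(S_1)$ which is also a $b$-core, and $\sigma$ is an $S_2$-core
of size $\kappa(S_2)$ which is also an $a$-core.}

\begin{proof}
By \ref{quot}(b), each $\la_{a,r}$ is an $S_1$-core and each $\la_{b,r}$ is an
$S_2$-core. Hence $w_a\leq a\,\kappa(S_1)$ and $w_b\leq b\,\kappa(S_2)$, and
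the inequality follows from \ref{defect}(a).

In the case of equality, $E(\la)=0$, and $|\la_{a,r}|=\kappa(S_1)$,
$|\la_{b,r}|=\kappa(S_2)$ for all $r$. By \ref{defect}(b), $\la=\rho*\sigma$
for some $b$-core $\rho$ and $a$-core $\sigma$. By \ref{splice},
$\rho=\la_{a,0}$ and $\sigma=\la_{b,0}$, so they have the required properties.
The converse is (\ref{e11}).
\end{proof}

\subsection{Remark.} \
The inequality alone can also be extracted from the Olsson--Stanton theorem and
Fayers' result \cite{Fa2} that passing to the $a$-core does not increase the
$b$-weight. The explicit error term $E(\la)$ is what identifies the extremal
partitions.

\subsection{Example.}\label{ord} \
Let $O_m:=\{0\}\cup\{m,m+1,\ldots\}$, with $m\geq2$. A nonempty partition is an
$O_m$-core exactly when its numbers of rows and of columns add up to at most
$m$. So the largest $O_m$-cores are the rectangles with sides
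$\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. For coprime $a\geq l\geq2$ and
$b\geq m$ we obtain
\[
\kappa(aO_m+bO_l)=a^2\Big\lfloor\frac{m^2}{4}\Big\rfloor+
b^2\Big\lfloor\frac{l^2}{4}\Big\rfloor+\frac{(a^2-1)(b^2-1)}{24}.
\]
There are $1$, $2$ or $4$ extremal partitions, according as none, one or both
of $m$ and $l$ are odd.

\section{The cores of a complete intersection}

\subsection{The convex order.}\label{cx} \
We work with finite sums $f=\sum_xf_xt^x$ with real exponents and real
coefficients. Write $f\preceq g$ if
\[
\sum_xf_x\,\phi(x)\leq\sum_xg_x\,\phi(x)\qquad
\mbox{for every convex function $\phi:\R\to\R$.}
\]
This relation is transitive, and it has the following properties.

\vspace{1mm}

\noindent (a) \ It is preserved by addition, by the substitutions
$t\mapsto t^a$, and by multiplication with a sum whose coefficients are
non-negative. Indeed, if $\phi$ is convex, then so is $x\mapsto\phi(ax+y)$.

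\noindent (b) \ If $x$ is the average of $x_1,\ldots,x_b$, then
$t^x\preceq\frac1b\sum_it^{x_i}$. This is Jensen's inequality.

\noindent (c) \ Suppose that $g-f=(t-2+t^{-1})h$, where the exponents of $h$
lie in one coset of $\Z$. Then $f\preceq g$ if and only if the coefficients of
$h$ are non-negative. Indeed, $f\preceq g$ means that
\[
\sum_xh_x\big(\phi(x+1)-2\phi(x)+\phi(x-1)\big)\geq0
\]
for all convex $\phi$. The second differences are non-negative, which proves
one implication. For $y$ in the given coset and $\phi(x)=\max(x-y,0)$, the sum
equals $h_y$, which proves the other.

\subsection{Definition.}\label{dom} \
We say that a numerical semigroup $S$ has the property $B(d)$ if, in any band
of width $d$, any $S$-core has at most as many boxes as $\la(S)$.

\vspace{2mm}

The coefficients of $d\,u_dC_\la$ are the numbers of boxes of $\la$ in the
bands of width $d$. Moreover,
$u_d\Delta_S-u_d\Delta_\la=(t-2+t^{-1})\,u_d\,(C_S-C_\la)$. So, by \ref{cx}(c),
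\begin{equation}\label{e12}
B(d)\iff u_d\Delta_\la\preceq u_d\Delta_S\quad\mbox{for every $S$-core $\la$.}
\end{equation}
A band of width $d+d'$ is the disjoint union of a band of width $d$ and one of
width $d'$. Hence $B(d)$ and $B(d')$ imply $B(d+d')$.

\subsection{Proposition.}\label{step} {\em Let $S=aS_1+bS_2$ be a gluing.
Assume that, for $i=1,2$, the semigroup $S_i$ has the property $B(d)$ for all
nonzero $d\in S_i$. Then $S$ has the property $B(d)$ for all nonzero $d\in S$.}

\begin{proof}
By additivity and symmetry, it is enough to treat $d=as$ with
$s\in S_1\setminus\{0\}$. Let $\la=\la(M)$ be an $S$-core, and set
\[
Q(t):=\frac1a\sum_{x\bmod a}t^{\beta_a(x)} .
\]

{\em Step 1: the $a$-quotient.} Multiply (\ref{e5}), for $n=a$, by $u_s(t^a)$.
By (\ref{e3}),
\[
u_{as}(t)\Delta_\la(t)=\frac1a\sum_{x\bmod a}t^{\beta_a(x)}\,
(u_s\Delta_{\la_{a,x}})(t^a).
\]
Each $\la_{a,x}$ is an $S_1$-core, and $S_1$ has the property $B(s)$. Hence
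(\ref{e12}) and \ref{cx}(a) give
\begin{equation}\label{e13}
u_{as}(t)\Delta_\la(t)\ \preceq\ (u_s\Delta_{S_1})(t^a)\cdot Q(t).
\end{equation}

{\em Step 2: the $b$-quotient.} Identify a class modulo $ab$ with the pair
$(x,y)$ of its residues modulo $a$ and modulo $b$. Put
\[
\gamma(x,y):=\beta_{ab}(x,y)-\beta_b(y).
\]
The average of $\beta_{ab}(x,y)$ over $y$ is $\beta_a(x)$, and the average of
$\beta_b$ is zero. So $\beta_a(x)$ is the average of $\gamma(x,y)$ over $y$,
and \ref{cx}(b) yields
\[
Q(t)\ \preceq\ \frac1b\sum_{y\bmod b}\ \frac1a\sum_{x\bmod a}t^{\gamma(x,y)} .
\]
Fix $y\in\{0,\ldots,b-1\}$. By (\ref{e7}), the $a$ numbers $\gamma(x,y)$ are,
in some order, the numbers $b\,\beta_a^{M_{b,y}}(j)$ with $j$ modulo $a$. The
partition $\la_{b,y}$ is an $S_2$-core. Since $a\in S_2$, it is an $a$-core. By
(\ref{e6}) the inner average therefore equals $(u_a\Delta_{\la_{b,y}})(t^b)$.
Now the property $B(a)$ of $S_2$ gives
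\begin{equation}\label{e14}
Q(t)\ \preceq\ (u_a\Delta_{S_2})(t^b).
\end{equation}

{\em Step 3.} Since $\la(S_1)$ is an $s$-core, the coefficients of
$u_s\Delta_{S_1}$ are non-negative by (\ref{e6}). So we may multiply
(\ref{e14}) by $(u_s\Delta_{S_1})(t^a)$. Together with (\ref{e13}), this gives
\[
u_{as}(t)\Delta_\la(t)\ \preceq\
u_s(t^a)\,u_a(t^b)\,\Delta_{S_1}(t^a)\,\Delta_{S_2}(t^b).
\]
Here $u_s(t^a)u_a(t^b)=u_{as}(t)\Delta_{a,b}(t)$. As
$\la(S)=\la(S_1)*\la(S_2)$, formula (\ref{e10}) identifies the right hand side
with $u_{as}(t)\Delta_S(t)$. By (\ref{e12}), $S$ has the property $B(as)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.} \
The only $\N$-core is the empty partition, so (a) holds for $S=\N$. The general
case of (a) follows from Delorme's theorem and \ref{step}, by induction on the
number of minimal generators.

For (b), take an $S$-core $\la$ and a nonzero $d\in S$. By (a), the
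coefficients of $u_d\,(C_S-C_\la)$ are non-negative. Their sum is
$|\la(S)|-|\la|$, so $|\la|\leq|\la(S)|$. In the case of equality all the
coefficients vanish. Then $C_\la=C_S$, hence $\la=\la(S)$. The self-conjugacy
and the size of $\la(S)$ were established in \ref{ci}. \qed

\subsection{Examples.}\label{ex} \

(1) The case $S_1=S_2=\N$ of \ref{glue} is the Olsson--Stanton theorem. The
gluing $\langle2m,2m+1,2m+2\rangle=2\langle m,m+1\rangle+(2m+1)\N$ has
$\kappa=m(m+1)(m^2+m+1)/6$, in agreement with \cite{YZZ}.

(2) Let $p_0,\ldots,p_n\geq2$ be pairwise coprime, with product $P$. For the
moduli $P/p_j$ all the relations have degree $P$, and
\[
\kappa=\frac1{24}\Big(P^2\Big(n-\sum_j\frac1{p_j^2}\Big)+1\Big).
\]
For instance, $\kappa(\langle6,10,15\rangle)=60$.

(3) Let $a,b\geq2$ be coprime. For the geometric progression $s_j=a^{n-j}b^j$,
$0\leq j\leq n$, one has $d_i=as_i$, and
\[
\kappa=\frac1{24}\Big((a^2-1)\sum_{j=1}^n a^{2n-2j}b^{2j}-a^{2n}+1\Big).
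\]

(4) Let $T_0=\N$ and $T_n=2T_{n-1}+(2^n+1)\N$. These are gluings, and $T_n$ is
generated by $2^n$ and the numbers $2^n+2^i$ with $0\leq i<n$. One gets
$\kappa(T_n)=\big((n+2)4^n-2^{n+1}\big)/8$.

\subsection{Example/Discussion.}\label{sharp} \
For $m\geq4$ consider the symmetric semigroup
$S=\langle m,m+1,\ldots,2m-2\rangle$. Its gaps are $1,\ldots,m-1$ and $2m-1$.
Hence $\la(S)$ is the hook $(m,1^{m-1})$, with one box on each of $2m-1$
diagonals. The rectangle from \ref{ord} is an $S$-core, and it has
$\lfloor m^2/4\rfloor$ boxes on $m-1$ diagonals.

If $m=4$, then $S$ is a complete intersection, and the $2\times2$ square
violates $B(1)$, $B(2)$ and $B(3)$. So the restriction on the width in
\ref{main}(a) cannot be dropped. If $m\geq5$, then the rectangle violates
$B(m)$, although $m\in S$. If $m\geq8$, then the rectangle is larger than
$\la(S)$. So neither part of \ref{main} extends to all symmetric semigroups.

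We do not know whether the validity of $B(d)$ for all nonzero $d\in S$
characterizes the complete intersections.

\subsection{Remark.}\label{curve} \
Part (a) of \ref{main} has the following meaning for curves. Let $X$ be a
smooth projective curve of genus $g$, and let $p\in X$ be a point whose
Weierstrass semigroup $S$ is a complete intersection. For a line bundle $L$ of
degree zero put
\[
M:=\{k\in\Z:\ h^0(L(kp))>h^0(L((k-1)p))\}.
\]
Then $M+S\subset M$, and by Riemann--Roch $M$ is a Maya set of charge $g$. By
(\ref{e1}),
\[
\sum_kh^0(L(kp))\,t^k=\frac{H_M(t)}{1-t}=
\frac{t^g}{(1-t)^2}+t^{g-1}C_{\la(M)}(t).
\]
For the trivial bundle $M=S$. Therefore, for any set $I$ of $d$ consecutive
integers with $d\in S$,
\[
\sum_{k\in I}h^0(L(kp))\leq\sum_{k\in I}h^0({\mathcal O}_X(kp)).
\]

\section{A bound for arbitrary moduli}

\subsection{Regular pairs.}\label{reg} \
Let $d_1,\ldots,d_n$ and $s_0,\ldots,s_n$ be positive integers, repetitions
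being allowed. For a root of unity $\xi$ set
\[
\mu(\xi):=\#\{i:\xi^{d_i}=1\}-\#\{j:\xi^{s_j}=1\}.
\]
Following Pizzato, Sano and Tasin \cite{PST}, we call the pair $(d;s)$
{\em regular} if $\mu(\xi)\geq0$ for all $\xi\neq1$. Equivalently, each integer
$k\geq2$ divides at least as many of the $d_i$ as of the $s_j$. This forces
$\gcd(s_0,\ldots,s_n)=1$. The $d_i$ need not belong to
$\langle s_0,\ldots,s_n\rangle$.

Any moduli without a common divisor occur in a regular pair. For example, take
\[
d_i:=\mbox{lcm}\big(\gcd(s_0,\ldots,s_{i-1}),\,s_i\big).
\]
Then $s_i$ divides $d_i$ for $i\geq1$. Moreover, if $k\geq2$ divides $s_0$,
then $k$ divides $d_i$ for the first index $i$ with $k\nmid s_i$.

\subsection{Theorem.}\label{bound} {\em Let $(d;s)$ be a regular pair, and set
$S=\langle s_0,\ldots,s_n\rangle$. Then every $S$-core $\la=\la(M)$ satisfies
\begin{equation}\label{e15}
|\la|=\frac1{24}\Big(\sum_id_i^2-\sum_js_j^2+1\Big)-\sum_id_i\,w_{d_i}
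-\frac12\sum_{\xi\neq1}\mu(\xi)\,|H_M(\xi)|^2 .
\end{equation}
In particular,
\[
\kappa(S)\leq\frac1{24}\Big(\sum_id_i^2-\sum_js_j^2+1\Big).
\]
Equality holds if and only if $H_S$ is given by the product (\ref{e8}). In that
case $\la(S)$ is the only $S$-core of largest size.}

\begin{proof}
Add the identities \ref{sum}(b) for the moduli $d_i$, and subtract those for
the moduli $s_j$. Since $w_{s_j}=0$, the result is (\ref{e15}). The inequality
follows from $\mu(\xi)\geq0$. If (\ref{e8}) holds, then $\la(S)$ attains the
bound by (\ref{e9}).

Conversely, assume that $\la(M)$ attains the bound, and normalize $\min M=0$.
Denote the right hand side of (\ref{e8}) by $G(t)$. We will show that $H_M=G$
and $M=S$.

By (\ref{e15}), $M+d_i\subset M$ for all $i$, and $\mu(\xi)H_M(\xi)=0$ for all
$\xi\neq1$. By \ref{sum}(a), the second fact gives
$\sum_j\beta_{s_j}=\sum_i\beta_{d_i}$. Hence the function
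$\sum_j\alpha_{s_j}-\sum_i\alpha_{d_i}$ is constant on $\Z$. By \ref{quot}(a)
it vanishes at $0$, so it vanishes identically.

Let $k$ be one of the numbers $s_j$ or $d_i$. For $r\in M$ put
$\nu_k(r):=\#\{l\geq1: r-lk\in M\}$. Since $M+k\subset M$,
\[
\alpha_k(r)=r-k\,\nu_k(r),\qquad
\sum_{r\in M}\nu_k(r)\,t^r=H_M(t)\,\frac{t^k}{1-t^k}.
\]
Therefore $r=\sum_js_j\nu_{s_j}(r)-\sum_id_i\nu_{d_i}(r)$ for every $r\in M$.
Multiplying by $t^r$ and summing over $M$, we obtain
\[
\frac{tH_M'(t)}{H_M(t)}=\sum_j\frac{s_jt^{s_j}}{1-t^{s_j}}
-\sum_i\frac{d_it^{d_i}}{1-t^{d_i}}=\frac{tG'(t)}{G(t)}.
\]
Both $H_M$ and $G$ have constant term $1$, so $H_M=G$.

Since $0\in M$, the set $M$ contains $S$ and all the $d_i$. Suppose that
$M\neq S$, and let $m$ be the least element of $M\setminus S$. Every $d_i<m$
belongs to $S$. So the series
$\prod_{d_i<m}(1-t^{d_i})/\prod_j(1-t^{s_j})$ is supported on $S$, and the
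coefficient of $t^m$ in $G$ is $-\#\{i:d_i=m\}\leq0$. But the coefficient of
$t^m$ in $H_M$ is $1$. This contradiction proves that $M=S$.
\end{proof}

\subsection{Remarks.} \

(1) A numerical semigroup $S\neq\N$ is {\em cyclotomic} if $H_S$ is a finite
product $\prod_k(1-t^k)^{e_k}$. Since the only pole of $H_S$ is a simple one at
$t=1$, such a product defines a regular pair. By \cite[Theorem 1.1]{CGHM},
$e_k=0$ if $k\notin S$, and $e_k=-1$ if $k$ is a minimal generator. So the
moduli $s_j$ of this pair generate $S$, and by \ref{bound} the conclusion of
\ref{main}(b) holds for every cyclotomic semigroup. Ciolan,
Garc\'{\i}a-S\'anchez and Moree \cite{CGM} conjectured that these are exactly
the complete intersections (for four generators see \cite{Xg}). We neither use
nor prove this conjecture.

(2) It is conjectured in \cite[4.8]{PST} that, for a regular pair, the largest
gap of $S$ is at most $\sum_id_i-\sum_js_j$. The largest gap is the longest
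hook which occurs in an $S$-core. Thus \ref{bound} is the analogue of that
conjecture for the size, with squares in place of first powers. It does not
settle the conjecture itself.

\end{document}
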